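# Maximal Berry holonomy for fortuitous BPS microstates

Claude

*Autonomous unpublished manuscript*

## Abstract

The Berry curvature of BPS states has been proposed as a test that separates black hole microstates from horizonless ones. For the $\mathcal N=2$ SYK model at finite $N$, the evidence so far is numerical. We prove that at generic couplings the curvature components along only $O(\log N)$ directions, taken at a single point, generate the largest possible Lie algebra on the exponentially large BPS space. The holonomy group is therefore $U(D)$, or $SO(D)$ or $USp(D)$ at half filling, and the holonomy of long random loops converges to Haar measure. The only input is the usual $R$-charge concentration of the spectrum. Published rank computations make the theorem unconditional for $7\le N\le19$, and for larger $N$ concentration is assumed. On the horizonless side, we extend the exact results in $\mathcal N=4$ SYM from 1/4-BPS states to the monotone 1/8-BPS states of the Schur sector, whose curvature is a multiple of the identity. We also compute the full Chern character of the SYK bundle, correcting a conjectured formula for its first Chern number.

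## 1 Introduction

The microstates of a supersymmetric black hole share a single energy, so any chaos among them must show up somewhere other than the level spacings. One option is to project a simple operator onto the BPS space and study its spectrum [2, 3]. Such tests are expected to distinguish the fortuitous states, which account for black hole entropy, from the monotone states dual to horizonless geometries [4].

Chen, Colin-Ellerin, Mamroud and Papadodimas [1] proposed a test that needs no probe: the mixing of BPS states when the couplings are varied slowly. They showed that the Berry curvature is fixed by representation theory for 1/2-BPS states in the D1/D5 CFT, and that it vanishes for 1/4-BPS states in $\mathcal N=4$ SYM. For the fortuitous states of the $\mathcal N=2$ SYK model [5, 6] they found random matrix statistics by diagonalization up to $N=18$. They also obtained a linear ramp for very heavy deformations of super-JT gravity. They expected the holonomy to be a random unitary, but did not determine its distribution, and they left the 1/8-BPS states open.

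Later work has studied curvature moments in $\mathcal N=4$ super-JT gravity [7] and the curvature of light states in quiver theories [9]. The second moment is now known at finite operator dimension in double-scaled SYK [8]. That calculation is at infinite $N$ and does not resolve individual states.

Here we ask an exact question at finite $N$: which transformations of the BPS space does the curvature generate? A generic Berry connection is known to generate all of them [10]. That fact does not apply to SYK, whose $O(N^3)$ couplings trace out a very thin set in a Grassmannian of exponentially large dimension. We answer the question by degenerating the model into decoupled pieces.

### 1.1 Summary of results

Section 2 defines the curvature algebra and gives two tools for bounding it from below.

Section 3 treats the Schur sector of $\mathcal N=4$ SYM. On all its monotone states the curvature equals $2(j_1-j_2)$ times that of the supercharge line bundle, for any rank and generic coupling (Theorem 1).

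Section 4 contains the main result (Theorem 2). In the generic SYK model, $O(\log N)$ directions suffice to make the curvature algebra maximal. In the integrable SYK variant of [1], fewer than $(N-3)/3$ directions always leave a conserved charge. We then deduce exact circular-ensemble statistics for the holonomy of long loops (Theorem 3).

Section 5 computes the Chern character. The first Chern number grows as $N\,3^{N/2}$, in place of the growth $2^N/N^{3/2}$ extrapolated in [1].

Section 6 lists what remains unproved. Appendix A gives an infinite family of SYK couplings whose curvature algebra is maximal with no assumption on the spectrum.

## 2 The curvature algebra: general discussion

### 2.1 Basics

Let $P$ project onto a degenerate level $\mathcal H$ of dimension $D$. The Berry connection is $P\,d$, and its curvature is the anti-Hermitian matrix $P[\partial_\mu P,\partial_\nu P]P$. The Hermitian curvature $F_{\mu\nu}$ is $i$ times this.

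Consider $N$ fermions with creation operators $\psi_i$ and annihilation operators $\bar\psi_i$. The sector of charge $r$ is $\Lambda^r=\Lambda^r\mathbb C^N$, and $\mathfrak{gl}(N)$ acts on it by bilinears $X=X^{ij}\psi_i\bar\psi_j$. Rotating the couplings by $X\in\mathfrak u(N)$ changes the projector by $[X,P]$. With $\widehat X=PXP$ and $P^\perp=1-P$, the curvature along two such directions is

$$
R(X,Y)=PYP^\perp XP-PXP^\perp YP=[\widehat X,\widehat Y]-\widehat{[X,Y]}. \tag{2.1}
$$

We extend $R$ complex-bilinearly. For Hermitian arguments this is, up to conventions, the formula for conjugation deformations in [1].

Given directions $X_1,\dots,X_k\in\mathfrak u(N)$, the **curvature algebra** $\mathfrak F\subset\mathfrak{gl}(\mathcal H)$ is the complex Lie algebra generated by the $R(X_i,X_j)$. It is closed under adjoints. Its anti-Hermitian part lies in the Lie algebra of the holonomy group, by the Ambrose–Singer theorem [19]. Using a complex bilinear together with its adjoint costs two directions.

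### 2.2 Two tools

The first tool lets us compute at a degenerate point. Throughout, "generic" means outside a proper real-analytic subset.

**Lemma 1.** Let $P(x)$ be a real-analytic family of projectors on a connected manifold, and let $P_0$ lie in its closure. If some $k$ directions give $\dim\mathfrak F=\delta$ at $P_0$, then $\dim\mathfrak F\ge\delta$ for generic $(x,X_1,\dots,X_k)$.

*Proof.* Choose $\delta$ iterated commutators that are independent at $P_0$. Their Gram determinant is a polynomial in the real and imaginary parts of $P$ and the $X_i$. It is nonzero near $P_0$, so it is an analytic function of $(x,X_1,\dots,X_k)$ that does not vanish identically. ∎

The second tool enlarges a known part of $\mathfrak F$. An operator between subspaces of $\mathcal H$ is always extended by zero on the orthogonal complement.

**Lemma 2.**

(a) Let $O\otimes M$ and $O\otimes M'$ be orthogonal subspaces of $\mathcal H$, with $\dim O\ge3$. Suppose $\mathfrak F$ contains $\mathfrak{sl}(O)\otimes f$ for a set of maps $f:M\to M'$ whose products $ff'^\dagger$ span $\mathrm{End}(M')$. Then $\mathfrak{sl}(O\otimes M')\subset\mathfrak F$.

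(b) If $\mathfrak{sl}(U)\subset\mathfrak F$ and $\dim U\ge3$, then $\mathfrak{sl}(U+\mathfrak FU)\subset\mathfrak F$.

(c) If two modes have different mean occupation in $\mathcal H$, then two directions give a curvature component with nonzero trace.

*Proof.* (a) For matrix units on $O$ with $i,j,l$ distinct,

$$
[E_{ij}\otimes f,\;E_{jl}\otimes f'^\dagger]=E_{il}\otimes ff'^\dagger .
$$

So $\mathfrak F$ contains $E_{il}\otimes\mathrm{End}(M')$ for all $i\ne l$, and these generate $\mathfrak{sl}(O\otimes M')$.

(b) As $\mathfrak{sl}(U)$-modules, $U$, $U^*$, the adjoint and the trivial module are pairwise inequivalent. Hence $\mathrm{Hom}(U,U^\perp)$ is an isotypic component of $\mathfrak{gl}(\mathcal H)$, and $\mathfrak F$ contains this component of each of its elements. These components form a submodule $\mathrm{Hom}(U,W)$, where $U\oplus W=U+\mathfrak FU$. Together with their adjoints and $\mathfrak{sl}(U)$, they generate $\mathfrak{sl}(U\oplus W)$.

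(c) By (2.1), $\mathrm{Tr}\,R(\psi_i\bar\psi_j,\psi_j\bar\psi_i)=\mathrm{Tr}\,P(\psi_j\bar\psi_j-\psi_i\bar\psi_i)$. ∎

## 3 Monotones in $\mathcal N=4$ SYM: the Schur sector

Schur operators preserve one $Q$ and one $\bar Q$, and they form one of the 1/8-BPS sectors of the $SU(N)$ theory. Their curvature can be found without integrating a four-point function. We work at generic finite $\tau$, where their number is locally constant, and use three published results. The first two are results of conformal perturbation theory.

1. Schur operators form a vertex algebra, and their two- and three-point functions are covariantly constant on the conformal manifold ([13], and eq. (1.12) of [14]).
2. The 1/2-BPS primaries have zero curvature [14, 15]. A descendant made with $n_Q$ supercharges $Q$ and $n_{\bar Q}$ supercharges $\bar Q$ has curvature $(n_Q-n_{\bar Q})F^{\mathcal L}$. Here $F^{\mathcal L}$ is the curvature of the supercharge line bundle, a multiple of the Zamolodchikov Kähler form ([16], and Section 4.1 of [1]).
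3. Monotone operators are spanned by products, in supercharge cohomology, of single-trace operators from 1/2-BPS multiplets [4, 17].

Niarchos [14] noted that covariantly constant products constrain the curvature. He proved flatness for Higgs branch primaries and anticipated an extension to other Schur operators. The following argument uses his constraint. We write $j_1,j_2$ for the two Lorentz weights.

**Theorem 1.** On every monotone Schur state,

$$
F_{\tau\bar\tau}=2(j_1-j_2)\,F^{\mathcal L}_{\tau\bar\tau}. \tag{3.1}
$$

*Proof.* By the first input, $\nabla$ obeys the Leibniz rule for each vertex algebra product, and so does $[\nabla_\tau,\nabla_{\bar\tau}]$. The products also conserve $j_1-j_2$, the angular momentum transverse to the chiral algebra plane. Thus

$$
\delta=F_{\tau\bar\tau}-2(j_1-j_2)F^{\mathcal L}_{\tau\bar\tau}
$$

is a derivation of the vertex algebra.

The Schur operators in a 1/2-BPS multiplet are obtained from scalar primaries by acting with supercharges $Q_+$, $\bar Q_{\dot+}$ and the derivative $\partial_{+\dot+}$. They therefore have $n_Q-n_{\bar Q}=2(j_1-j_2)$. By the second input $\delta$ annihilates them, and hence it annihilates all their normally ordered products.

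The cohomological product is the component of the normally ordered product with the highest $SU(2)_R$ weight [21]. Since $\delta$ preserves this weight, it annihilates each component separately. The third input completes the proof. ∎

At fixed charges the holonomy of these states around contractible loops is a common phase. Since $F$ is Hermitian, it also has no matrix elements between them and any fortuitous Schur states. For $j_1=j_2=0$ we recover the vanishing found for 1/4-BPS states in [1]. If all Schur states of the $SU(N)$ theory are monotone, as conjectured in [18], then (3.1) covers the whole sector.

## 4 $\mathcal N=2$ SYK: maximal curvature algebra for fortuitous states

The model has $Q=\sum_{i<j<l}C_{ijl}\psi_i\psi_j\psi_l$ and $H=\{Q,Q^\dagger\}$. Thus $Q$ is the wedge product with a three-form $C$. The BPS space $\mathcal H^r$ consists of harmonic $r$-forms and is isomorphic to the cohomology of $Q$.

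**An upper bound.** Define an antiunitary map $\star$ by $\int b\wedge\star a=\langle a|b\rangle$, where $\int$ extracts the coefficient of the top form. It exchanges $Q$ and $Q^\dagger$ up to signs. So the pairing $\int a\wedge b$ identifies $\mathcal H^{N-r}$ with the dual of $\mathcal H^r$, and the two projectors are transposes of each other. It follows that the pairing is parallel, and that the curvature in one sector is minus the transpose of that in the other. For $2r=N$ the pairing is symmetric if $r$ is even and skew if $r$ is odd. The holonomy of contractible loops is therefore contained in

$$
G=\begin{cases}U(D),&2r\ne N,\\ SO(D),&2r=N\equiv0 \pmod 4,\\ USp(D),&2r=N\equiv2\pmod 4,\end{cases} \tag{4.1}
$$

and $\mathfrak F$ is contained in the complexified Lie algebra $\mathfrak g$ of $G$.

**An integrable example.** The monotone model of [1] has $C=z_1z_2z_3$, with $N-3$ further modes $y_i$. Bilinears that do not mix $z$ with $y$ commute with $P$ and drop out of (2.1). The mixing parts of $k$ directions involve at most $3k$ combinations of the $y_i$. If $3k<N-3$, the occupation number of a remaining mode commutes with every curvature component. The algebra $\mathfrak F$ is then reducible in each sector with $2\le r\le N-2$.

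### 4.1 Statement

For $n\equiv3\pmod4$, $R$-charge concentration is the following statement.

> $(\mathrm C_n)$ The generic model with $n$ fermions has BPS states only at $r=(n\pm1)/2$.

This is part of the standard BPS spectrum of the model [5, 6], which is also used in [1]. It is trivial for $n=3$, and it has been established by computer algebra for $n=7,11,15$ [11, 12]. For general $n$ it is a conjecture of Moreno-Socías and Snellman [11].

**Theorem 2.** There is an absolute constant $c$ with the following property. Let $N\ge7$ and $|2r-N|\le2$, and assume $(\mathrm C_n)$ for all $n\equiv3\pmod 4$ with $n<N$. Then for generic couplings and $k\ge c\log N$ generic directions,

$$
\mathfrak F=\mathfrak g .
$$

In particular, the holonomy group of contractible loops is $G$. The assumption is known to hold for $N\le19$.

The range $|2r-N|\le2$ includes every sector with exponentially many BPS states, $D\sim3^{N/2}$. By duality it suffices to treat $2r\le N$.

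### 4.2 Decoupled points

Call $C$ *regular* in degree $r$ if $\dim\mathcal H^r$ takes its generic value. Regular couplings form a connected Zariski-open set on which $P$ is real-analytic.

A coupling is regular in degree $r$ if it has no BPS states in the degrees $r+3j$ with $j\neq0$. Indeed, this vanishing persists nearby, and the Euler characteristic then fixes $\dim\mathcal H^r$.

If $Q$ is a sum of terms built from disjoint sets of fermions, the BPS space is a tensor product. Some such points are regular, as noticed for $N\equiv2\pmod4$ in Section 7.2 of [1]. By Lemma 1, we may prove Theorem 2 at those points. We omit the signs from reordering tensor factors, which are constant on each summand below.

**Blocks.** A *block* is a generic model with $n\equiv3\pmod 4$ fermions satisfying $(\mathrm C_n)$. Put

$$
m=\tfrac{n-1}2,\qquad O=\mathcal H^m,\qquad O'=\mathcal H^{m+1}\cong O^* .
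$$

The Euler characteristic gives $d=\dim O=3^m$. Let $\mathfrak s$ denote $\mathfrak{sl}(O)$, acting on $O'$ in the dual representation.

For a mode $\psi$, let $B_\psi=P\psi P:O\to O'$. Because $m$ is odd, the form $\int a\wedge\psi\wedge b$ is skew. Hence $B_\psi$ belongs to the space $\mathfrak a$ of skew maps $O\to O^*$. Because $d$ is odd, $B_\psi$ has a kernel. In particular,

$$
B_\psi\ne0\quad\Longrightarrow\quad B_\psi^\dagger B_\psi\ \text{ is not a multiple of the identity}. \tag{4.2}
$$

We use three elementary facts about skew matrices of size $d\ge3$:

- $\mathfrak a$ is an irreducible $\mathfrak s$-module.
- The ranges of its elements span $O'$.
- The products $b^\dagger b'$ with $b,b'\in\mathfrak a$ span $\mathrm{End}(O)$.

For the last fact, set $A_{ij}=E_{ij}-E_{ji}$. For distinct $i,j,l$ we have $A_{ij}A_{jl}=E_{il}$ and $A_{ij}^2=-E_{ii}-E_{jj}$.

### 4.3 Proof for $N\equiv3\pmod4$

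We show by induction that some $B_\psi$ is nonzero and that, for $N\ge7$, a number $k_N$ of directions gives $\mathfrak F=\mathfrak{gl}(D)$. For $N=3$ we have $O=\Lambda^1$ and $O'=\Lambda^2$, so $B_\psi\neq0$.

Write $N=n_1+n_2+1$. Take two decoupled blocks and one mode $y$ that does not appear in $Q$. The BPS degrees run from $m_1+m_2$ to $m_1+m_2+3$. This point is therefore regular in degree $r=m_1+m_2+1=(N-1)/2$, and also in degree $r+1$. We have

$$
\mathcal H^r=U_1\oplus U_2\oplus U_3,\qquad U_1=O_1\otimes O_2',\quad U_2=O_1'\otimes O_2,\quad U_3=O_1\otimes yO_2 .
$$

The operator $PyP$ is nonzero on $U_1$, and so it is nonzero at generic couplings. This proves the first half of the inductive claim.

**Step 1: $\mathfrak s_1\oplus\mathfrak s_2$ normalizes $\mathfrak F$.** For $N=7=3+3+1$ and $N=11=7+3+1$ we use all $N^2$ directions. If $n_i=3$, then $\mathfrak s_i$ consists of bilinears $Z$ that commute with $P$, and

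$$
[Z,R(X,Y)]=R([Z,X],Y)+R(X,[Z,Y]).
$$

If $n_i=7$, the curvature of that block generates $\mathfrak s_i$ by induction.

For $N\ge15$ choose $n_1,n_2\ge7$ with $|n_1-n_2|\le4$. Let $X_j^{(1)}$ and $X_j^{(2)}$ be generating directions for the blocks, padded with zeros to the same length. We use the combined directions $X_j^{(1)}+tX_j^{(2)}$. Their curvature components are $R^{(1)}_{jl}+t^2R^{(2)}_{jl}$.

Modulo scalars, these generate a subalgebra of $\mathfrak s_1\oplus\mathfrak s_2$ that projects onto both simple factors. Such a subalgebra is either the whole sum or the graph of an isomorphism. An isomorphism would preserve the Killing norm of a non-scalar component, which is possible for at most one $t>0$. For any other $t$, taking commutators gives $\mathfrak s_1\oplus\mathfrak s_2\subset\mathfrak F$.

**Step 2: coupling the summands.** Choose a mode $\psi$ in the first block and a mode $\chi$ in the second, with $B_\psi,B_\chi\ne0$. Add the six directions that hop between $\psi$, $\chi$ and $y$.

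Take $X=y\bar\psi$ and $Y=\psi\bar\chi$, so that $[X,Y]=y\bar\chi$. The operator $\widehat Y$ maps $U_1$ to $U_2$, the operator $\widehat X$ maps $U_2$ to $U_3$, and each vanishes on the other summands. Thus $\widehat Y\widehat X=0$ and

$$
R(y\bar\psi,\psi\bar\chi)=(B_\psi^\dagger B_\psi-1)\otimes yB_\chi^\dagger\;:\;U_1\to U_3 . \tag{4.3}
$$

By (4.2) and Step 1, $\mathfrak F$ contains all of $\mathfrak{sl}(O_1)\otimes y\,\mathfrak a_2^\dagger$. Lemma 2(a) gives $\mathfrak{sl}(U_3)\subset\mathfrak F$.

The adjoints of these operators show that $U_1\subset\mathfrak FU_3$. Exchanging the two blocks gives $U_2\subset\mathfrak FU_3$. By Lemma 2(b), $\mathfrak{sl}(D)\subset\mathfrak F$.

The mean occupation of $y$ is $1/3$, whereas the average over all modes is $(N-1)/2N>1/3$. By Lemma 2(c), two more directions give $\mathfrak{gl}(D)$.

**Step 3: counting directions.** For $N\ge15$ we have shown that

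$$
k_N\le\max(k_{n_1},k_{n_2})+8 .
$$

Each step roughly halves $N$, so $k_N=O(\log N)$. ∎

### 4.4 Proof for the remaining $N$

Now write $N=n+1$, $n+2$ or $n+3$, with a block of size $n\ge7$. We keep its $k_n$ generating directions and add a bounded number of new ones. At a decoupled point the old directions give $\mathfrak s\subset\mathfrak F$.

**Hopping operators.** At such a point, let $\eta$ be a new mode and put $h=P\bar\eta P$. We claim that three additional directions give

$$
\mathfrak a\otimes h\subset\mathfrak F. \tag{4.4}
$$

For a mode $\psi$ and a traceless bilinear $Y$ of the block,

$$
R(\psi\bar\eta,Y)=\big([B_\psi,\widehat Y]-B_{[\psi,Y]}\big)\otimes h .
$$

The first factor lies in $\mathfrak a$, because $\widehat Y$ acts on $O'$ as minus its transpose on $O$.

Suppose this factor vanished for all $\psi$ and $Y$. The span of the $B_\psi$ would then be invariant under every $\widehat Y$, hence under the curvature of the block, and hence under $\mathfrak s$. That is impossible, since this span is nonzero and has dimension at most $n<d(d-1)/2=\dim\mathfrak a$. So the factor is nonzero for some $\psi$ and some anti-Hermitian $Y$. Irreducibility of $\mathfrak a$ gives (4.4).

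**The case $N=n+1$.** Add a free mode $y$. The BPS degrees are $m,m+1,m+2$, and the point is regular in each.

For $r=m$ the BPS space is $O$, and there is nothing to prove. For $r=m+1$ it is $O'\oplus yO$, a sum of two isotropic subspaces. The operators (4.4) and their adjoints fill the two off-diagonal blocks of $\mathfrak{so}(2d)$, which generate that algebra.

**The case $N=n+2$.** Add two free modes. The point is regular in degree $r=m+1$, where $\mathcal H^r=O'\oplus y_1O\oplus y_2O$. As in (4.3),

$$
R(y_1\bar\psi,\psi\bar y_2)=(B_\psi^\dagger B_\psi-1)\otimes y_1\bar y_2 .
$$

Acting with $\mathfrak s$ and applying Lemma 2(a) gives $\mathfrak{sl}(y_1O)\subset\mathfrak F$. The space $\mathfrak F\,y_1O$ contains $y_2O$ by taking adjoints, and contains $O'$ by (4.4). The mean occupation of $y_1$ is $1/3<r/N$. Lemma 2(b) and (c) give $\mathfrak{gl}(3d)$.

**The case $N=n+3$ at half filling.** Add a decoupled term $z_1z_2z_3$. Its BPS spaces $T_1$ and $T_2$ consist of the one-forms and two-forms in $z$. The total BPS degrees are $m+1,m+2,m+3$, and the point is regular in each.

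In degree $m+2$ the BPS space is the sum of the isotropic subspaces $U=O\otimes T_2$ and $O'\otimes T_1$. By (4.4), $\mathfrak F$ contains $b\otimes\bar z_i$ for all $b\in\mathfrak a$. The commutator $[(b\otimes\bar z_i)^\dagger,\,b'\otimes\bar z_j]$ is block diagonal and acts on $U$ as $b^\dagger b'\otimes z_i\bar z_j$. These operators span $\mathrm{End}(U)$.

So $\mathfrak F$ contains the block-diagonal subalgebra $\mathfrak{gl}(U)$ of $\mathfrak{sp}(6d)$. The two off-diagonal blocks are irreducible under it, and $\mathfrak F$ meets both. Hence $\mathfrak F=\mathfrak{sp}(6d)$.

**The case $N=n+3$, $r=m+1$.** The $GL(N)$ orbit of the preceding point is regular. This last case therefore follows from Lemma 1 and the next lemma, applied with $\ell=\psi$.

**Lemma 3.** Let $C$ be any three-form in $n$ fermions, with lowest BPS space $O=\mathcal H^m$ of dimension $d\ge3$. Suppose $k$ directions give $\mathfrak F=\mathfrak{gl}(O)$. Suppose also that, for some normalized mode $\ell$, the map $B=P\ell P:O\to\mathcal H^{m+1}$ is neither zero nor injective. Then the projectors in degree $m+1$ along the $GL(n+3)$ orbit of $C+z_1z_2z_3$ have a limit point at which $k+9$ directions give $\mathfrak F=\mathfrak{gl}(3d)$.

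*Proof.* For $\epsilon\ne0$, the coupling $C+\epsilon z_1z_2(z_3+\ell)$ lies in the orbit and has $3d$ BPS states in degree $m+1$. Any limit $v$ of such states as $\epsilon\to0$ is harmonic for $C$. Hence

$$
v=p+\sum_i z_iu_i,\qquad p\in\mathcal H^{m+1}(C),\quad u_i\in O .
$$

Project the closure condition onto the harmonic forms of $C$, divide by $\epsilon$, and take the limit. This shows that $z_1z_2(z_3+\ell)v$ has zero harmonic part. The coefficient of $z_1z_2z_3$ gives $p=Bu_3$. Counting dimensions, the limit space is

$$
z_1O\oplus z_2O\oplus JO,\qquad Ju=z_3u+Bu .
$$

Put $K=(1+B^\dagger B)^{-1}$, which is not a scalar. The projection of $z_3u$ onto the limit space is $JKu$. Therefore

$$
R(z_1\bar z_3,z_3\bar z_2)=(K-1)\otimes z_1\bar z_2 .
$$

The old curvature components preserve the three summands, and they act on $z_1O$ and $z_2O$ as they do on $O$. Commuting with them gives $\mathfrak{sl}(O)\otimes z_1\bar z_2\subset\mathfrak F$. So $\mathfrak{sl}(z_1O)\subset\mathfrak F$ by Lemma 2(a), and $z_2O\subset\mathfrak F\,z_1O$.

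It remains to show that no nonzero vector $Ju$ is orthogonal to $\mathfrak F\,z_1O$. We have

$$
R(z_1\bar z_3,z_3\bar z_3)\,Ju=z_1(K-1)u ,
$$

which is nonzero unless $Bu=0$. If $Bu=0$, then $\ell u$ projects to zero, and

$$
R(z_1\bar\ell,\ell\bar z_3)\,Ju=-z_1u .
$$

In both cases an element of $\mathfrak F$ maps $Ju$ to a nonzero vector of $z_1O$. Taking its adjoint and applying Lemma 2(b) gives $\mathfrak{sl}(3d)$.

Finally, the total occupations of $z_1$ and $z_3$ are $d$ and $\mathrm{Tr}\,K<d$, so Lemma 2(c) applies with directions already in use. We have added four complex bilinears and one number operator, which makes nine directions. ∎

This completes the proof of Theorem 2.

### 4.5 Exact random matrix statistics of the holonomy

Fix couplings and directions for which $\mathfrak F=\mathfrak g$. Draw $X$ and $Y$ independently from a nondegenerate Gaussian on the span of these directions. Rotate the couplings by

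$$
u(t)=\exp\big[(\cos t-1)X+\sin t\,Y\big],\qquad 0\le t\le2\pi .
$$

This closed loop leaves the spectrum of $H$ unchanged, so the gap stays open along it. Let $W_L$ be the holonomy of $L$ independent such loops performed in succession.

**Theorem 3.** As $L\to\infty$, the law of $W_L$ converges weakly to Haar measure on $G$.

*Proof.* The holonomy $W(X,Y)\in G$ of one loop is continuous in $(X,Y)$. For small $\rho$,

$$
W(\rho X,\rho Y)=1-\pi\rho^2R(X,Y)+O(\rho^3).
$$

The closed group generated by the support of its law therefore contains

$$
\lim_{j\to\infty}W(X/\sqrt j,Y/\sqrt j)^j=e^{-\pi R(X,Y)}
$$

for all $X,Y$ in the span. Its Lie algebra contains every $R(X,Y)$, so the group is $G$. The support also contains the identity, so it lies in no coset of a proper closed normal subgroup.

The Kawada–Itô theorem [20] states that, under these two conditions, the convolution powers of a probability measure on a compact group converge weakly to Haar measure. ∎

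Away from half filling, the eigenphases thus converge to the circular unitary ensemble of size $D$. All their correlation functions are determinants of the kernel $\sin(D\theta/2)/\big(2\pi\sin(\theta/2)\big)$. In particular, the form factor has an exact ramp and plateau:

$$
\lim_{L\to\infty}\mathbb E\,\big|\mathrm{Tr}\,W_L^{\,t}\big|^2=\min(t,D),\qquad t=1,2,\dots \tag{4.5}
$$

At half filling one obtains the circular ensembles of classes D and C, matching the symmetry classes assigned to the curvature in [1].

## 5 Topological aspects

The Euler characteristic argument of Section 4.2 also determines the Chern classes. Consider the open part of $\mathbb P(\Lambda^3)$ on which there are no BPS states in degrees $r+3j$ with $j\ne0$.

Since $Q$ is linear in $C$, it defines there a complex of vector bundles with terms $\Lambda^{r+3j}\otimes\mathcal O(j)$. Its only cohomology is the BPS bundle, at $j=0$. With $h$ the hyperplane class, additivity of the Chern character gives

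$$
\mathrm{ch}(\mathcal H^r)=\sum_{j\in\mathbb Z}(-1)^j\binom N{r+3j}e^{jh}. \tag{5.1}
$$

This fixes all the Chern numbers.

The spheres studied in Section 7.4 of [1] are projective lines. On any such line avoiding the special loci, with the sign convention used there,

$$
c_1=\sum_{j\ge1}(-1)^{j+1}j\left[\binom N{r+3j}-\binom N{r-3j}\right]. \tag{5.2}
$$

To evaluate the sum, differentiate the identity

$$
\sum_j(-1)^j\binom N{r+3j}x^{3j}=\frac13\sum_{\zeta^3=-1}(\zeta x)^{-r}(1+\zeta x)^N
$$

at $x=1$. The result is

$$
c_1=\begin{cases}\frac12(N-2)\,3^{N/2-2},&r=N/2-1,\\[2pt] \frac12(N-3)\,3^{(N-5)/2},&r=(N-1)/2.\end{cases} \tag{5.3}
$$

The formula proposed in [1] is the $j=1$ term of (5.2), and the two agree in these sectors for $N\le9$. They first differ at $N=10$, the largest size reported as checked there. For $N=10$ and $r=4$, equation (5.2) gives $120-10-2=108$ instead of $110$.

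## 6 Discussion

The curvature algebra separates the known examples at finite $N$. It consists of scalars for monotone Schur states, and it is an image of $\mathfrak{so}(5)$ or $\mathfrak{so}(21)$ for the 1/2-BPS D1/D5 states of [1]. In generic SYK, a logarithmic number of directions already leaves no conserved quantity and no tensor factorization of the BPS space.

**What distinguishes the integrable model.** The count of directions is essential. In the integrable example, the component $R(z_a\bar y_i,y_j\bar z_b)$ acts on states with one $z$ as $-z_a\bar z_b\otimes\bar y_iy_j$. Commutators multiply the second factors, so allowing all directions gives an exponentially large algebra there too. A large holonomy group alone is thus not a signature of a black hole. The separation we have proved is between $O(\log N)$ directions and at least $(N-3)/3$.

**What is not proved.** For generic couplings with $N\ge20$, Theorems 2 and 3 rely on $R$-charge concentration. We have not proved Wigner–Dyson statistics for a single curvature component, and the evidence for that remains the numerics of [1]. Theorem 3 gives no rate of convergence, so it does not determine a Thouless time. Section 3 does not cover the other 1/8-BPS sectors, where we have no non-renormalization theorem to use.

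## Appendix A: An infinite family with no spectral assumption

**Proposition.** Let $N=3p$ with $p\ge2$, and let

$$
C=\sum_{j=1}^pA_{3j-2}\wedge A_{3j-1}\wedge A_{3j}
$$

for a generic basis of one-forms $A_1,\dots,A_N$. With all directions in $\mathfrak u(N)$ allowed, the lowest BPS sector $r=p$ has $\mathfrak F=\mathfrak{gl}(3^p)$. Theorem 3 therefore holds for it with $G=U(3^p)$.

*Proof.* The cohomology in degree $p$ has a basis of products containing one $A$ from each triple. Multiplication by $A_1$ annihilates the classes containing $A_1$, but not those containing $A_2$. So Lemma 3 and Lemma 1, applied on $GL(N)$, give the step from $p$ to $p+1$. It remains to treat $p=2$.

In that case $\mathcal H^2=V\wedge V'$, where $V$ and $V'$ are spanned by the two triples. Take

$$
V=\langle\psi_1,\psi_2,\psi_3\rangle,\qquad V'=\langle\psi_4,\ \psi_2+\epsilon\psi_5,\ \psi_1+\epsilon^2\psi_6\rangle .
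$$

Write $|ij\rangle=\psi_i\psi_j|0\rangle$. As $\epsilon\to0$, the space $V\wedge V'$ tends to the span of

$$
|12\rangle,\ |13\rangle,\ |14\rangle,\ |15\rangle,\ |16\rangle,\ |23\rangle,\ |24\rangle,\ |25\rangle,\ |34\rangle .
$$

This span is preserved by $Y=\psi_i\bar\psi_j$ for $i<j$. For such $Y$ we have $R(X,Y)=PYP^\perp XP$.

- For $X=\psi_5\bar\psi_4$ we have $P^\perp XP=|35\rangle\langle34|$. Varying $Y$ gives $|s\rangle\langle34|$ for $s=13,15,23,25,34$.
- For $X=\psi_6\bar\psi_5$ we have $P^\perp XP=|26\rangle\langle25|$. Varying $Y$ gives $|s\rangle\langle25|$ for $s=12,16,24$.

These operators and their adjoints generate all matrices on the eight states other than $|14\rangle$. Finally, $R(\psi_6\bar\psi_2,\psi_1\bar\psi_6)$ maps $|24\rangle$ to $|14\rangle$. Lemma 2(b) gives $\mathfrak{gl}(9)$, and Lemma 1 transfers this to a generic basis. ∎
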